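\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}

\title{Cardinal characteristics at the first inaccessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that if $\kappa$ is strongly inaccessible and $\mathfrak{u}_\kappa<2^\kappa$ or $\mathfrak{i}_\kappa<2^\kappa$, then $\kappa$ is a Mahlo cardinal.
In particular, every uniform ultrafilter over the first inaccessible has the maximal possible character.
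We also show that a uniform ultrafilter of small character over an inaccessible cardinal projects to an ultrafilter which contains every club and concentrates on inaccessibles.
\end{abstract}

\maketitle

\section{Introduction}

The ultrafilter number measures how economically an ultrafilter can be described.
It can be defined over any infinite cardinal, provided that one considers only \emph{uniform} ultrafilters, those whose members all have full cardinality.
We shall study it together with a close relative.

\begin{definition}
\label{defnumbers} The ultrafilter number and the independence number. \newline
Let $\kappa$ be an infinite cardinal, and write $A\subseteq^*B$ for $|A-B|<\kappa$.
\begin{enumerate}
\item [$(\aleph)$] The character $\Ch(\mathscr{U})$ of a uniform ultrafilter $\mathscr{U}$ over $\kappa$ is the least size of a family $\mathcal{B}\subseteq\mathscr{U}$ such that every $A\in\mathscr{U}$ satisfies $B\subseteq^*A$ for some $B\in\mathcal{B}$. The least such character is denoted by $\mathfrak{u}_\kappa$.
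\item [$(\beth)$] A family $\mathcal{I}\subseteq[\kappa]^\kappa$ is independent iff $|\bigcap\Gamma-\bigcup\Delta|=\kappa$ whenever $\Gamma,\Delta$ are disjoint finite subsets of $\mathcal{I}$. The least size of a maximal independent family is denoted by $\mathfrak{i}_\kappa$.
\end{enumerate}
\end{definition}

Both numbers lie between $\kappa^+$ and $2^\kappa$.
A central problem, going back to a question of Kunen about $\aleph_1$, is to identify the uncountable cardinals at which $\mathfrak{u}_\kappa<2^\kappa$ is possible.
The inequality was first forced at very large cardinals such as supercompacts, see \cite{BFFM} and the history in \cite{RS2}.
Much of the later work brings it down.
Garti and Shelah \cite{GS} obtained it at a strong limit singular cardinal, and Garti, Gitik and Shelah \cite{GGS} obtained it at $\aleph_\omega$ from the optimal assumption.
Raghavan and Shelah \cite{RS2} forced it at $\aleph_{\omega+1}$ and at a weakly inaccessible continuum, by blowing up the power of a small cardinal.
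Benhamou and Jirattikansakul \cite{BJ} forced it at all the singular cardinals below the first inaccessible simultaneously.

These results suggest that large cardinals are needed only in the ground model, and that the first inaccessible itself should be within reach.
Our main result says that this is impossible.
We shall prove in ZFC that \emph{if $\kappa$ is strongly inaccessible and not Mahlo, then}
$$
\mathfrak{u}_\kappa=\mathfrak{i}_\kappa=2^\kappa.
$$
No assumption is made about the value of $2^\kappa$ or about the large cardinals of inner models.
The best general lower bound known to us is the inequality $\mathfrak{d}_\kappa\leq\mathfrak{r}_\kappa$ of \cite{RS1}, where $\mathfrak{d}_\kappa$ is the dominating number and $\mathfrak{r}_\kappa\leq\mathfrak{u}_\kappa,\mathfrak{i}_\kappa$ is the reaping number.
It cannot yield our result, since $\mathfrak{d}_\kappa=\kappa^+<2^\kappa$ is consistent at the first inaccessible by \cite{CS}.

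Let us describe the obstacle.
An ultrafilter is $(\rho,\kappa)$-regular iff it has $\kappa$ many members such that each point belongs to fewer than $\rho$ of them.
We shall see that if $\kappa$ is inaccessible and $\rho<\kappa$, then such an ultrafilter has character at least $2^\kappa$.
Now let $\mathscr{U}$ be a uniform ultrafilter over a non-Mahlo inaccessible $\kappa$.
If there is a least function which is unbounded modulo $\mathscr{U}$, then $\mathscr{U}$ is $(\rho,\kappa)$-regular for some $\rho<\kappa$ by classical work of Ketonen and Kanamori, see \cite{Ke}, \cite{Ka} and \cite[Section 6]{Li}.
But if there is no least function then Kanamori's theorem gives only $(\omega,\rho)$-regularity for each $\rho<\kappa$ separately.
This says nothing about $2^\kappa$.

The main idea is to extract the missing regularity from the small base itself.
We walk down from each $\alpha\in\kappa$ through a club of singular cardinals, looking for cofinalities in prescribed intervals.
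Different intervals require different walks, so each $\alpha$ produces too many ordinals.
With a small base at hand, a counting argument with $2^\kappa$ almost disjoint sets selects countably many of them without losing what we need.

In the second section we isolate a class of ideals which captures both $\mathfrak{u}_\kappa$ and $\mathfrak{i}_\kappa$, and show that these ideals are highly irregular.
In the third section we prove the main theorem.
We also show that an ultrafilter of small character over an inaccessible cardinal always has a projection which resembles a normal measure, in that it contains all the clubs and the set of inaccessibles.
The last section is devoted to open problems.

Several ingredients have precedents.
Our walks are a variant of those of Todorcevic \cite{To}, and deriving regularity from a large family of eventually different functions is an idea of Benda and Ketonen \cite{BK}.
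The closest relatives of Lemma \ref{lemsplit} are a theorem of Benhamou and Weltsch \cite[Corollary 2.9]{BW} on countably complete regular ultrafilters, and a lower bound of Wu \cite{Wu} for regular ultrafilters over $\aleph_\omega$.
Wu's argument, like our selectors, takes the last point of a small set inside a carefully chosen set.

From now on inaccessible means strongly inaccessible.
An \emph{ideal over $\kappa$} is always proper and contains the bounded subsets of $\kappa$, but no completeness is assumed.
We write $J^+$ for $\mathcal{P}(\kappa)-J$, and $A=_JB$ iff the symmetric difference of $A$ and $B$ is in $J$.
If $K$ is a set of sequences then $K\rest\zeta=\{x\rest\zeta:x\in K\}$.

\section{Lean ideals and their gaps}

The following definition records all that we need to know about an ultrafilter of small character.

\begin{definition}
\label{deflean} Lean ideals. \newline
Let $J$ be an ideal over a regular uncountable cardinal $\kappa$.
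\begin{enumerate}
\item [$(\aleph)$] A $\pi$-base for $J$ is a family $\mathcal{B}\subseteq J^+$ such that every $A\in J^+$ satisfies $B\subseteq^*A$ for some $B\in\mathcal{B}$. It is \emph{exact} iff one can always have $B\subseteq A$.
\item [$(\beth)$] $J$ is $\kappa$-saturated iff there are no $\kappa$ many members of $J^+$ whose pairwise intersections are in $J$.
\item [$(\gimel)$] $J$ is \emph{lean} iff it is $\kappa$-saturated and has a $\pi$-base of size less than $2^\kappa$.
\end{enumerate}
\end{definition}

The end-segments of the members of a $\pi$-base form an exact $\pi$-base.
Hence a lean ideal has an exact $\pi$-base of size less than $2^\kappa$.

\begin{claim}
\label{clmlean} Let $\kappa$ be regular and uncountable.
\begin{enumerate}
\item [$(\aleph)$] If $\mathscr{U}$ is a uniform ultrafilter over $\kappa$ and $\Ch(\mathscr{U})<2^\kappa$, then the dual ideal of $\mathscr{U}$ is lean.
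\item [$(\beth)$] If $\mathfrak{i}_\kappa<2^\kappa$ then there is a lean ideal over $\kappa$.
\end{enumerate}
\end{claim}

\begin{proof}
The first part is clear, since the positive sets are just the members of $\mathscr{U}$.
For the second part we use a density argument which is familiar over $\omega$, see \cite{Sh407}.
Let $\mathcal{I}$ be a maximal independent family with $|\mathcal{I}|<2^\kappa$.
Let $P$ be the set of finite partial functions from $\mathcal{I}$ into $2$, and for $p\in P$ let
$$
I_p=\bigcap\{I:p(I)=1\}-\bigcup\{I:p(I)=0\},
$$
the empty intersection being $\kappa$.
Say that $X\subseteq\kappa$ \emph{shatters} $p$ iff $|I_q\cap X|=|I_q-X|=\kappa$ for every $q\supseteq p$.

Suppose that every member of $P$ has an extension which is shattered by some set.
Choose a maximal antichain $\mathcal{A}\subseteq P$ and sets $X_p$ such that $X_p$ shatters $p$ for each $p\in\mathcal{A}$.
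The sets $I_p$ for $p\in\mathcal{A}$ are pairwise disjoint, so $X=\bigcup_{p\in\mathcal{A}}(X_p\cap I_p)$ shatters every $p\in\mathcal{A}$.
Hence $X$ shatters the empty function.
Then $X\notin\mathcal{I}$ and $\mathcal{I}\cup\{X\}$ is independent, which is impossible.

So there is $p_0\in P$ such that for every $p\supseteq p_0$ and every $X\subseteq\kappa$, some $q\supseteq p$ satisfies $I_q\subseteq^*X$ or $I_q\subseteq^*\kappa-X$.
Let $J$ consist of the sets $X\subseteq\kappa$ such that $I_q\subseteq^*X$ holds for no $q\supseteq p_0$.
If $q\supseteq p_0$ and $I_q\subseteq^*X\cup Y$, then some $q'\supseteq q$ satisfies $I_{q'}\subseteq^*X$ or $I_{q'}\subseteq^*Y$.
It follows that $J$ is an ideal over $\kappa$, and $\{I_q:q\supseteq p_0\}$ is a $\pi$-base for $J$.
Every uncountable subset of $P$ has two compatible members, so $J$ is even $\aleph_1$-saturated.
\end{proof}

The next lemma turns regularity into a large family of sets, of which any given set can decide very few.

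\begin{lemma}
\label{lemsplit} Assume that:
\begin{enumerate}
\item [$(\aleph)$] $\kappa$ is inaccessible and $\rho<\kappa$ is an infinite cardinal.
\item [$(\beth)$] $r_\alpha\in[\kappa]^{\leq\rho}$ for every $\alpha\in\kappa$.
\end{enumerate}
Then there are sets $A_x\subseteq\kappa$ for $x\in{}^\kappa2$ with the following property.
If $B\subseteq\kappa$ and $\bigcup_{\alpha\in B}r_\alpha=\kappa$, then there are at most $\rho$ many $x$ such that $B\subseteq A_x$ or $B\cap A_x=\varnothing$.
\end{lemma}

\begin{proof}
Call $R$ \emph{critical} iff for some $\zeta\in\kappa$ we have $R\subseteq{}^\zeta2$, $|R|=\rho^+$, and $|R\rest\eta|\leq\rho$ for every $\eta<\zeta$.
If $K\subseteq{}^\kappa2$ has size $\rho^+$ then $K\rest\zeta$ is critical for some $\zeta\in\kappa$.
Indeed, $\rho^+<\kappa=\cf(\kappa)$, so $|K\rest\zeta|=\rho^+$ for all large $\zeta\in\kappa$, and the first such $\zeta$ is as required.
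There are at most $\kappa$ critical sets.
List them as $\langle R_\xi:\xi\in\kappa\rangle$, where $R_\xi\subseteq{}^{\zeta_\xi}2$.

Fix $\alpha\in\kappa$.
For $\xi\in r_\alpha$ let
$$
D_{\alpha\xi}=\bigcup\{R_{\xi'}\rest\zeta_\xi:\xi'\in r_\alpha,\ \zeta_{\xi'}>\zeta_\xi\}.
$$
This set has size at most $\rho$.
Hence, by induction on $\xi\in r_\alpha$, we can choose $t^0_{\alpha\xi},t^1_{\alpha\xi}\in R_\xi-D_{\alpha\xi}$ so that all the chosen sequences are distinct.
They are pairwise incomparable: two sequences of the same length are distinct, and for different lengths we use the definition of $D_{\alpha\xi}$.
Define:
$$
A_x=\{\alpha\in\kappa:t^1_{\alpha\xi}\subseteq x\text{ for some }\xi\in r_\alpha\}.
$$

Suppose that the conclusion fails for $B$.
Then there is $K\subseteq{}^\kappa2$ of size $\rho^+$ such that either $B\subseteq A_x$ for all $x\in K$, or $B\cap A_x=\varnothing$ for all $x\in K$.
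Choose $\xi$ with $K\rest\zeta_\xi=R_\xi$, and $\alpha\in B$ with $\xi\in r_\alpha$.
Pick $x^0,x^1\in K$ which extend $t^0_{\alpha\xi},t^1_{\alpha\xi}$ respectively.
Then $\alpha\in A_{x^1}$, while $\alpha\notin A_{x^0}$ by incomparability.
This contradicts the choice of $K$.
\end{proof}

\begin{corollary}
\label{corirreg} Let $J$ be a lean ideal over an inaccessible cardinal $\kappa$, let $Y\in J^+$ and let $\rho<\kappa$ be an infinite cardinal. \newline
If $r_\alpha\in[\kappa]^{\leq\rho}$ for every $\alpha\in\kappa$, then $\{\alpha\in Y:\xi\notin r_\alpha\}\in J^+$ for some $\xi\in\kappa$.
\end{corollary}

\begin{proof}
Otherwise $\bigcup_{\alpha\in B}r_\alpha=\kappa$ for every positive $B\subseteq Y$.
Let $\mathcal{B}$ be an exact $\pi$-base of size less than $2^\kappa$, and let $A_x$ be as in Lemma \ref{lemsplit}.
For each $x\in{}^\kappa2$, one of the sets $Y\cap A_x$ and $Y-A_x$ is positive, so it includes a member of $\mathcal{B}$.
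Each member of $\mathcal{B}$ serves at most $\rho$ many $x$.
Thus $2^\kappa\leq|\mathcal{B}|\cdot\rho<2^\kappa$, a contradiction.
\end{proof}

We shall mostly use this irregularity in the following form.
Modulo a lean ideal, a small set cannot keep returning to bounded intervals.

\begin{lemma}
\label{lemgap} Let $J$ be a lean ideal over an inaccessible cardinal $\kappa$, let $\rho<\kappa$ be an infinite cardinal, and let $s_\alpha\in[\kappa]^{\leq\rho}$ for every $\alpha\in\kappa$. \newline
Then for every sufficiently large $d\in\kappa$ and every $d'\in(d,\kappa)$ we have
$$
\{\alpha\in\kappa:s_\alpha\cap[d,d')\neq\varnothing\}\in J.
$$
\end{lemma}

\begin{proof}
A $\kappa$-sequence of sets which is monotone modulo $J$ is eventually constant modulo $J$.
For otherwise it has a strictly monotone subsequence of length $\kappa$, and the differences of consecutive terms contradict $\kappa$-saturation.

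Denote the displayed set by $Y(d,d')$.
It increases with $d'$, so there is $f(d)\in(d,\kappa)$ such that $Y(d,d')=_JY(d,f(d))$ whenever $d'\geq f(d)$.
The sets $Y(d,f(d))$ decrease with $d$ modulo $J$.
Hence there are $d_*\in\kappa$ and $Y\subseteq\kappa$ such that $Y(d,f(d))=_JY$ for every $d\geq d_*$.
It suffices to show that $Y\in J$.

Choose $\langle d_\xi:\xi\in\kappa\rangle$ above $d_*$ so that the intervals $[d_\xi,f(d_\xi))$ are pairwise disjoint, and let
$$
r_\alpha=\{\xi\in\kappa:s_\alpha\cap[d_\xi,f(d_\xi))\neq\varnothing\}.
$$
Then $|r_\alpha|\leq\rho$, and $\{\alpha\in Y:\xi\notin r_\alpha\}\in J$ for every $\xi\in\kappa$.
By Corollary \ref{corirreg}, $Y\in J$.
\end{proof}

\section{Walks and selectors}

Throughout this section $\kappa$ is inaccessible.
For every singular cardinal $\beta<\kappa$ fix a closed unbounded set $e_\beta\subseteq\beta$ of order type $\cf(\beta)$, with $0\in e_\beta$.
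Let ${\rm suc}(e_\beta)$ be the set of $\zeta\in e_\beta$ which have an immediate predecessor in $e_\beta$.
When $\beta$ is understood, we denote this predecessor by $\zeta^-$.

By a \emph{club} we mean, in the definitions and the lemma below, a closed unbounded subset of $\kappa$ whose members are uncountable limit cardinals.
Given a club $C$ and $\gamma\in\kappa$, let $\rd{\gamma}_C$ be the largest member of $C\cup\{0\}$ which is at most $\gamma$.
We call this \emph{rounding} $\gamma$, and omit $C$ when it is fixed.

\begin{definition}
\label{defwalk} Walks. \newline
Let $C$ be a club, and let $c<d<\kappa$ where $c$ is an infinite cardinal.
The $(C,c,d)$-walk from $\alpha\in\kappa$ is a decreasing sequence of ordinals, called nodes.
The first node is $\rd{\alpha}_C$.
From a node $\beta$ we proceed as follows:
\begin{enumerate}
\item [$(a)$] If $\beta>d$ is singular and $\cf(\beta)\geq d$, the next node is $\rd{\cf(\beta)}_C$. This is a \emph{cofinality step}.
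\item [$(b)$] If $\beta>d$ is singular and $\cf(\beta)\leq c$, the next node is $\rd{\min(e_\beta-d)}_C$. This is a \emph{ladder step}.
\item [$(c)$] In all other cases the walk ends at $\beta$.
\end{enumerate}
\end{definition}

Every walk is finite.
For a fixed $c$, all the walks from $\alpha$ stay inside one small set, whatever $d$ is.

\begin{definition}
\label{defgap} Gap pairs. \newline
Let $C$ be a club, $c<\kappa$ an infinite cardinal and $J$ an ideal over $\kappa$.
\begin{enumerate}
\item [$(\aleph)$] $H^C_c(\alpha)$ is the least set $H\ni\alpha$ such that $\rd{\gamma}_C,\cf(\gamma)\in H$ for every $\gamma\in H$, and $e_\beta\subseteq H$ for every singular cardinal $\beta\in H$ with $\cf(\beta)\leq c$.
\item [$(\beth)$] Let $c<d<i$, where $i\in C$. An ordinal $\alpha\in\kappa$ is \emph{$i$-high} for $(C,c,d)$ iff $\alpha>i$ and $H^C_c(\alpha)\cap[d,i]=\varnothing$.
\item [$(\gimel)$] $(c,d)$ is a \emph{gap pair} for $C$ iff $c<d<\kappa$ and, for every $i\in C$ above $d$, the set of ordinals which are not $i$-high belongs to $J$.
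\end{enumerate}
\end{definition}

Notice that $|H^C_c(\alpha)|\leq c$.
So if $J$ is lean, then by Lemma \ref{lemgap} every infinite cardinal $c<\kappa$ is the first coordinate of some gap pair for $C$.

\begin{obs}
\label{obshigh} Suppose that $\alpha$ is $i$-high for $(C,c,d)$, and consider the $(C,c,d)$-walk from $\alpha$.
\begin{enumerate}
\item [$(\aleph)$] All its nodes are members of $C$ above $i$.
\item [$(\beth)$] If it takes a ladder step from $\beta$ and $\eta=\min(e_\beta-d)$, then $\eta\in{\rm suc}(e_\beta)$ and $\eta^-<d<i<\eta$.
\item [$(\gimel)$] Its last node is either regular, or singular with cofinality in the interval $(c,d)$.
\end{enumerate}
\end{obs}

\begin{proof}
By induction along the walk, every node is obtained by rounding some $\gamma\in H^C_c(\alpha)$ with $\gamma\geq d$.
As $\alpha$ is $i$-high, $\gamma>i$.
Since $i\in C$ we get $\rd{\gamma}\geq i$, and since $\rd{\gamma}\in H^C_c(\alpha)$ we get $\rd{\gamma}>i$.
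This gives $(\aleph)$, and $(\gimel)$ follows from the rules of the walk.
In a ladder step $\gamma=\eta$, so $\eta>i$ and $d\notin e_\beta$.
The set $e_\beta$ is closed and contains $0$, so $e_\beta\cap d$ has a last member, and $(\beth)$ follows.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}
\label{thmmain} Let $\kappa$ be an inaccessible cardinal. \newline
If there is a lean ideal over $\kappa$, then $\kappa$ is a Mahlo cardinal.
\end{theorem}

\begin{proof}
The uncountable limit cardinals below $\kappa$ form a closed unbounded set, so every closed unbounded subset of $\kappa$ includes a club $C$ in the above sense.
By Lemma \ref{lemselect} below, some walk ends at a regular member of $C$.
Hence the regular cardinals are stationary in $\kappa$.
\end{proof}

Together with Claim \ref{clmlean}, the theorem determines both characteristics.

\begin{corollary}
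\label{cormain} Let $\kappa$ be inaccessible and not Mahlo, for example the first inaccessible. \newline
Then every uniform ultrafilter over $\kappa$ has character $2^\kappa$, and every maximal independent family over $\kappa$ has size $2^\kappa$.
That is, $\mathfrak{u}_\kappa=\mathfrak{i}_\kappa=2^\kappa$.
\end{corollary}

It remains to show that walks must reach regular cardinals.
If they do not, then they reach cofinalities in $\kappa$ many disjoint intervals.
We shall build countably many functions which read these cofinalities off the starting point, up to an error which stays inside the interval.
The functions do not know the parameters $c$ and $d$, so at a ladder step they have to guess the right point of the ladder.
The wrong points on its left are harmless, since we always select a maximum.
The wrong points on its right are few and far away, and almost disjointness will dispose of them.

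\begin{lemma}
\label{lemselect} Let $J$ be a lean ideal over an inaccessible cardinal $\kappa$, and let $C$ be a club. \newline
Then there is a gap pair $(c,d)$ for $C$ such that
$$
\{\alpha\in\kappa:\text{the $(C,c,d)$-walk from $\alpha$ ends at a regular member of $C$}\}\in J^+.
$$
\end{lemma}

\begin{proof}
Assume toward a contradiction that this set is in $J$ for every gap pair.
Fix an exact $\pi$-base $\mathcal{B}$ for $J$ with $|\mathcal{B}|<2^\kappa$.

\medskip\noindent\emph{Stage A: intervals and labels.}
By induction on $\xi\in\kappa$ choose gap pairs $(c_\xi,d_\xi)$ for $C$ such that $\xi<\xi'$ implies $d_\xi<c_{\xi'}$.
Let $I_\xi$ be the open interval of ordinals between $c_\xi$ and $d_\xi$.

A \emph{label} of length $\delta\in\kappa$ is an $\omega$-sequence of members of ${}^\delta2$.
Since $\kappa$ is inaccessible there are $\kappa$ labels, and for each $\delta\in\kappa$ fewer than $\kappa$ of them have length at most $\delta$.
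List the labels without repetitions as $\langle\bar{u}_\xi:\xi\in\kappa\rangle$, where $\bar{u}_\xi=\langle u^k_\xi:k\in\omega\rangle$.
For $k\in\omega$ and $x\in{}^\kappa2$ define:
$$
Z(k,x)=\bigcup\{I_\xi:u^k_\xi\subseteq x\}.
$$
We shall use two properties of these objects.
\begin{enumerate}
\item [$(a)$] If $x\neq x'$ then $Z(k,x)\cap Z(k,x')$ is bounded in $\kappa$.
\item [$(b)$] For every sequence $\langle x_k:k\in\omega\rangle$ of members of ${}^\kappa2$, there are $\kappa$ many $\xi$ such that $u^k_\xi\subseteq x_k$ for all $k\in\omega$.
\end{enumerate}
For $(a)$, if $x(\delta)\neq x'(\delta)$ then the intersection is a union of intervals $I_\xi$ whose labels have length at most $\delta$.
For $(b)$, consider the labels $\langle x_k\rest\delta:k\in\omega\rangle$ for $\delta\in\kappa$.

\medskip\noindent\emph{Stage B: tasks.}
A \emph{task} is a pair $\tau=(B,\xi)\in\mathcal{B}\times\kappa$.
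Fix a task $\tau$.
Since $B\in J^+$, for every $i\in C$ above $d_\xi$ we can choose $\alpha_{\tau i}\in B$ which is $i$-high for $(C,c_\xi,d_\xi)$, and whose $(C,c_\xi,d_\xi)$-walk does not end at a regular member of $C$.
There are $n_\tau\in\omega$ and an unbounded set $E_\tau\subseteq C-(d_\xi+1)$ such that this walk has exactly $n_\tau$ steps whenever $i\in E_\tau$.
For $i\in E_\tau$ we list its nodes \emph{from the last to the first}:
$$
\beta_{\tau i}(0)<\beta_{\tau i}(1)<\dots<\beta_{\tau i}(n_\tau)=\rd{\alpha_{\tau i}}.
$$
By Observation \ref{obshigh}, $\cf(\beta_{\tau i}(0))\in I_\xi$.

\medskip\noindent\emph{Stage C: selectors.}
Let $g:\kappa\rightarrow\kappa$ satisfy $g(\gamma)\leq\gamma$ for all $\gamma$.
For a singular cardinal $\beta<\kappa$ let
$$
S_g(\beta)=\{\max(\zeta^-,g(\rd{\zeta})):\zeta\in{\rm suc}(e_\beta)\},
$$
and for any other $\beta\in\kappa$ let $S_g(\beta)=\varnothing$.
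The ordinal contributed by $\zeta$ to this set lies in $[\zeta^-,\zeta]$.
For $Z\subseteq\kappa$ we define two new functions from $\kappa$ into $\kappa$:
$$
g^{\cf}(\beta)=g(\rd{\cf(\beta)}),\qquad g^Z(\beta)=\max(S_g(\beta)\cap Z),
$$
where $g^Z(\beta)=0$ if the maximum does not exist.
Both functions take at $\beta$ a value which is at most $\beta$.

We shall choose $x_k\in{}^\kappa2$ by induction on $k\in\omega$.
These choices determine finite sets of functions.
The only member of $\mathcal{G}_0$ is $\beta\mapsto\cf(\beta)$, and
$$
\mathcal{G}_{k+1}=\{g^{\cf}:g\in\mathcal{G}_k\}\cup\{g^{Z(k,x_k)}:g\in\mathcal{G}_k\}.
$$
Say that a task $\tau=(B,\xi)$ is \emph{alive at $k$} iff $k\leq n_\tau$ and $u^m_\xi\subseteq x_m$ for every $m<k$.
We shall maintain the following:
\begin{enumerate}
\item [$(*)_k$] If $\tau=(B,\xi)$ is alive at $k$, then there is $g\in\mathcal{G}_k$ such that $g(\beta_{\tau i}(k))\in I_\xi$ for unboundedly many $i\in E_\tau$.
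\end{enumerate}
The statement $(*)_0$ holds by Stage B.

\medskip\noindent\emph{Stage D: the choice of $x_k$.}
Assume that $x_m$ has been chosen for every $m<k$ and that $(*)_k$ holds.
Let $\tau=(B,\xi)$ be a task which is alive at $k$, with $k<n_\tau$.
Fix $g\in\mathcal{G}_k$ and an unbounded set $E\subseteq E_\tau$ such that $g(\beta_{\tau i}(k))\in I_\xi$ for all $i\in E$.
Denote $\beta_{\tau i}(k+1)$ by $\beta_i$.
By shrinking $E$ we may assume that the step from $\beta_i$ to $\beta_{\tau i}(k)$ is of the same kind for all $i\in E$.

If these are cofinality steps, then $g^{\cf}(\beta_i)=g(\beta_{\tau i}(k))\in I_\xi$ for all $i\in E$.
So in this case $\tau$ will satisfy the requirement in $(*)_{k+1}$ however we choose $x_k$.

Suppose that they are ladder steps.
For $i\in E$ let $\eta_i=\min(e_{\beta_i}-d_\xi)$, so that $\rd{\eta_i}=\beta_{\tau i}(k)$.
By Observation \ref{obshigh}, $\eta_i\in{\rm suc}(e_{\beta_i})$ and $\eta_i^-<d_\xi<i<\eta_i$.
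Consider the contribution of $\eta_i$ to $S_g(\beta_i)$:
$$
v_i=\max(\eta_i^-,g(\beta_{\tau i}(k))).
$$
Since $g(\beta_{\tau i}(k))\in I_\xi$ and $\eta_i^-<d_\xi$, we have $v_i\in I_\xi$.
Let $T_i=S_g(\beta_i)-(v_i+1)$.
A point $\zeta<\eta_i$ contributes an ordinal which is at most $\eta_i^-\leq v_i$, and a point $\zeta>\eta_i$ contributes an ordinal which is at least $\eta_i>i$.
Moreover, $|e_{\beta_i}|\leq c_\xi$ since this is a ladder step.
Therefore:
$$
T_i\cap i=\varnothing\quad\text{and}\quad|T_i|\leq c_\xi.
$$

Call $x\in{}^\kappa2$ \emph{bad for $\tau$} iff $T_i\cap Z(k,x)\neq\varnothing$ for all sufficiently large $i\in E$.
We claim that at most $c_\xi$ many $x$ are bad for $\tau$.
Suppose that $K$ is a set of $c_\xi^+$ bad sequences.
Since $c_\xi^+<\kappa=\cf(\kappa)$, by $(a)$ there is $i\in E$ so large that the sets $Z(k,x)-i$ for $x\in K$ are pairwise disjoint, and $T_i$ meets $Z(k,x)$ for every $x\in K$.
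As $T_i\cap i=\varnothing$, it follows that $|T_i|\geq c_\xi^+$, which is impossible.

Now let $\tau$ vary.
Altogether at most $|\mathcal{B}|\cdot\kappa<2^\kappa$ sequences are bad for some task, so we can choose $x_k\in{}^\kappa2$ which is bad for none.
Let $Z=Z(k,x_k)$.

To verify $(*)_{k+1}$, let $\tau=(B,\xi)$ be alive at $k+1$.
Then $\tau$ was considered above, and we may assume that it falls under the case of ladder steps.
We have $u^k_\xi\subseteq x_k$, so $v_i\in I_\xi\subseteq Z$ for every $i\in E$.
Since $x_k$ is not bad for $\tau$, there are unboundedly many $i\in E$ with $T_i\cap Z=\varnothing$.
For each of them $g^Z(\beta_i)=v_i\in I_\xi$, as required.

\medskip\noindent\emph{Stage E: the contradiction.}
For $\alpha\in\kappa$ define a countable set by
$$
s_\alpha=\Big\{g(\rd{\alpha}):g\in\bigcup_{k\in\omega}\mathcal{G}_k\Big\}.
$$
By Lemma \ref{lemgap}, $\{\alpha\in\kappa:s_\alpha\cap I_\xi\neq\varnothing\}\in J$ for all sufficiently large $\xi\in\kappa$.
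By $(b)$ we can fix such a $\xi$ which also satisfies $u^k_\xi\subseteq x_k$ for all $k\in\omega$.
Choose $B\in\mathcal{B}$ such that $s_\alpha\cap I_\xi=\varnothing$ for every $\alpha\in B$.
The task $\tau=(B,\xi)$ is alive at $n_\tau$.
So by $(*)_{n_\tau}$ there are $g\in\mathcal{G}_{n_\tau}$ and $i\in E_\tau$ such that $g(\rd{\alpha_{\tau i}})\in I_\xi$.
But $\alpha_{\tau i}\in B$, a contradiction.
\end{proof}

Lemma \ref{lemselect} is informative at Mahlo cardinals too, where ultrafilters of small character may exist.
It shows that all of them retain a trace of a normal measure.
For $h:\kappa\rightarrow\kappa$, let $h_*\mathscr{U}=\{A\subseteq\kappa:h^{-1}[A]\in\mathscr{U}\}$.
The argument with decreasing clubs below is modeled on the work of Ketonen and Kanamori on least functions, see \cite{Ka}.

\begin{theorem}
\label{thmproject} Let $\mathscr{U}$ be a uniform ultrafilter over an inaccessible cardinal $\kappa$, and assume that $\Ch(\mathscr{U})<2^\kappa$. \newline
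Then there is $h:\kappa\rightarrow\kappa$ such that:
\begin{enumerate}
\item [$(\aleph)$] Every closed unbounded subset of $\kappa$ belongs to $h_*\mathscr{U}$.
\item [$(\beth)$] The set of inaccessible cardinals below $\kappa$ belongs to $h_*\mathscr{U}$.
\item [$(\gimel)$] $\Ch(h_*\mathscr{U})\leq\Ch(\mathscr{U})$.
\end{enumerate}
In particular, if $\mathfrak{u}_\kappa<2^\kappa$ then $\mathfrak{u}_\kappa$ is the character of an ultrafilter which extends the club filter and concentrates on inaccessibles.
\end{theorem}

\begin{proof}
Let $J$ be the dual ideal of $\mathscr{U}$.
In this proof all clubs consist of strong limit cardinals.
For each club $C$ choose a gap pair $(c_C,d_C)$ as in Lemma \ref{lemselect}, and let $h_C(\alpha)$ be the last node of the $(C,c_C,d_C)$-walk from $\alpha$.
Then $h_C$ satisfies $(\beth)$.
By Observation \ref{obshigh}, $\{\alpha:h_C(\alpha)>b\}\in\mathscr{U}$ for every $b\in\kappa$, so $(h_C)_*\mathscr{U}$ is uniform.
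The images under $h_C$ of the members of a base for $\mathscr{U}$ form a base for $(h_C)_*\mathscr{U}$, and hence $(\gimel)$ holds as well.

Assume toward a contradiction that $(\aleph)$ fails for every $h_C$.
Then each club $C$ has a club subset $C^*$ such that $\{\alpha:h_C(\alpha)\notin C^*\}\in\mathscr{U}$.
Using diagonal intersections, construct a $\kappa^+$-sequence of clubs in which every term is almost included in $C^*$ for each earlier term $C$.
There are only $\kappa$ possible gap pairs.
So we can find a subsequence $\langle C_\nu:\nu\in\kappa\rangle$ whose terms all have the same pair $(c,d)$.
For each $\nu\in\kappa$ choose $b_\nu\in\kappa$ such that $C_\nu-b_\nu\subseteq C^*_{\nu'}$ for every $\nu'<\nu$, and let
$$
X_\nu=\{\alpha\in\kappa:h_{C_\nu}(\alpha)>b_\nu\text{ and }h_{C_\nu}(\alpha)\notin C_\nu^*\}\in\mathscr{U}.
$$

Suppose that $\nu'<\nu$ and $\alpha\in X_{\nu'}\cap X_\nu$.
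Let $w$ and $w'$ be the walks from $\alpha$ with parameters $(C_\nu,c,d)$ and $(C_{\nu'},c,d)$ respectively.
All the nodes of $w$ are above $b_\nu$, so they belong to $C^*_{\nu'}$.
The last node of $w'$ does not, and hence $w\neq w'$.
The rule for ending a walk depends only on $c$, $d$ and the current node, so neither walk is a proper initial segment of the other.
At the first place where they differ, their nodes are $\rd{\gamma}_{C_\nu}$ and $\rd{\gamma}_{C_{\nu'}}$ for the same ordinal $\gamma$.
The former belongs to $C_{\nu'}$, so it is the smaller of the two.
Thus $w$ precedes $w'$ lexicographically.

The finite decreasing sequences of ordinals are well ordered lexicographically.
It follows that $r_\alpha=\{\nu\in\kappa:\alpha\in X_\nu\}$ is finite for every $\alpha\in\kappa$.
This contradicts Corollary \ref{corirreg}, applied with $Y=\kappa$.
\end{proof}

We conclude with a comment on weakly inaccessible cardinals.
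In the proof of Theorem \ref{thmmain}, the fact that $\kappa$ is a strong limit served only to count the critical sets and the labels.
Suppose that $\kappa$ is weakly inaccessible and satisfies the principle $(D\ell)_\kappa$.
This means that there are families $\mathcal{P}_\delta\subseteq\mathcal{P}(\delta)$ of size less than $\kappa$, such that every $X\subseteq\kappa$ satisfies $X\cap\delta\in\mathcal{P}_\delta$ for stationarily many $\delta\in\kappa$.
Then $\kappa^{<\kappa}=\kappa$, so there are at most $\kappa$ critical sets.
In Stage A we may list only those labels $\bar{u}$ whose length is an uncountable cardinal $\delta$ and whose code $\{\omega\cdot\gamma+k:u^k(\gamma)=1\}$ belongs to $\mathcal{P}_\delta$.
Properties $(a)$ and $(b)$ persist, so a lean ideal over $\kappa$ implies that $\kappa$ is weakly Mahlo.
Shelah \cite{Sh460} proved that $(D\ell)_\kappa$ holds whenever $\kappa=\kappa^{<\kappa}>\beth_\omega$.
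Hence $\mathfrak{u}_\kappa=\mathfrak{i}_\kappa=2^\kappa$ for every weakly inaccessible $\kappa=\kappa^{<\kappa}>\beth_\omega$ which is not weakly Mahlo.

\section{Open problems}

The reaping number $\mathfrak{r}_\kappa$ is the least size of a family in $[\kappa]^\kappa$ whose members cannot all be split by one set.
Every $\pi$-base of an ideal is such a family, so Theorem \ref{thmmain} excludes a wide class of witnesses for $\mathfrak{r}_\kappa<2^\kappa$.
However, saturation was needed in Lemma \ref{lemgap} in order to find one system of intervals which serves the entire $\pi$-base.
We have not been able to remove this assumption.

\begin{question}
\label{qreap} Is it consistent that $\kappa$ is the first inaccessible and $\mathfrak{r}_\kappa<2^\kappa$?
\end{question}

By Corollary \ref{cormain}, a positive answer would separate $\mathfrak{r}_\kappa$ from both $\mathfrak{u}_\kappa$ and $\mathfrak{i}_\kappa$.

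For a regular ultrafilter, Lemma \ref{lemsplit} exhibits an explicit reason for the large character.
In the general case our proof starts from a given small base, and produces no such family in advance.

\begin{question}
\label{qgalvin} Let $\mathscr{U}$ be a uniform ultrafilter over the first inaccessible $\kappa$. \newline
Must there be $2^\kappa$ members of $\mathscr{U}$, no $\kappa$ of which have their intersection in $\mathscr{U}$?
\end{question}

The ultrafilter obtained in Theorem \ref{thmproject} extends the club filter.
A stronger property is weak normality, which requires that every regressive function be bounded on a set in the ultrafilter.

\begin{question}
\label{qnormal} Assume that $\kappa$ is inaccessible and $\mathfrak{u}_\kappa<2^\kappa$. \newline
Is there a weakly normal uniform ultrafilter over $\kappa$ whose character is less than $2^\kappa$?
\end{question}

Finally, the comment at the end of the previous section leaves out the weakly inaccessible cardinals below $\beth_\omega$.

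\begin{question}
\label{qweak} Is it consistent that $\kappa=2^{\aleph_0}=2^{<\kappa}$ is the first weakly inaccessible and $\mathfrak{u}_\kappa<2^\kappa$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} M. Benda and J. Ketonen, \emph{Regularity of ultrafilters}, Israel J. Math. \textbf{17} (1974), 231--240.

\bibitem{BJ} T. Benhamou and S. Jirattikansakul, \emph{A small ultrafilter number at every singular cardinal}, arXiv:2302.07311.

\bibitem{BW} T. Benhamou and B.-Z. Weltsch, \emph{Supercompact measures and the Galvin property}, arXiv:2510.07669.

\bibitem{BFFM} A. D. Brooke-Taylor, V. Fischer, S. D. Friedman and D. C. Montoya, \emph{Cardinal characteristics at $\kappa$ in a small $\mathfrak{u}(\kappa)$ model}, Ann. Pure Appl. Logic \textbf{168} (2017), 37--49.

\bibitem{CS} J. Cummings and S. Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic \textbf{75} (1995), 251--268.

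\bibitem{GGS} S. Garti, M. Gitik and S. Shelah, \emph{Cardinal characteristics at aleph omega}, arXiv:1812.05291.

\bibitem{GS} S. Garti and S. Shelah, \emph{The ultrafilter number for singular cardinals}, Acta Math. Hungar. \textbf{137} (2012), 296--301.

\bibitem{Ka} A. Kanamori, \emph{Weakly normal filters and irregular ultrafilters}, Trans. Amer. Math. Soc. \textbf{220} (1976), 393--399.

\bibitem{Ke} J. Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic \textbf{5} (1972), 47--76.

\bibitem{Li} P. Lipparini, \emph{More results on regular ultrafilters in ZFC}, arXiv:0810.5587.

\bibitem{RS1} D. Raghavan and S. Shelah, \emph{Two results on cardinal invariants at uncountable cardinals}, Proceedings of the 14th and 15th Asian Logic Conferences, World Scientific, 2019, 129--138.

\bibitem{RS2} D. Raghavan and S. Shelah, \emph{A small ultrafilter number at smaller cardinals}, Arch. Math. Logic \textbf{59} (2020), 325--334.

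\bibitem{Sh407} S. Shelah, \emph{${\rm Con}(\mathfrak{u}>\mathfrak{i})$}, Arch. Math. Logic \textbf{31} (1992), 433--443.

\bibitem{Sh460} S. Shelah, \emph{The generalized continuum hypothesis revisited}, Israel J. Math. \textbf{116} (2000), 285--321.

\bibitem{To} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{Wu} F. Wu, \emph{A large ultrafilter number at $\aleph_\omega$}, arXiv:2611.17643.

\end{thebibliography}

\end{document}
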